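# On the number of gaps in the Lüroth semigroup of an algebraic curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field. The degrees of the rational functions on $C$ form an additive semigroup, the Lüroth semigroup of Moh and Heinzer ([MH]). A positive integer which is not such a degree is called a gap. In this paper we determine how many gaps a curve of genus $g$ can have. The maximum is $\lceil g/2\rceil$, for every $g$ and in every characteristic.

The problem lies between two classical theorems. If all the poles are required to be at one given point, then by the theorem of Weierstrass there are exactly $g$ gaps. If the poles are free, the Brill–Noether existence theorem ([Me], [Ke], [KL]) gives a nonconstant function of degree at most $\lceil g/2\rceil+1$. Thus the *initial run* of gaps has length at most $\lceil g/2\rceil$. We prove that the same number bounds *all* the gaps together.

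The existence theorem provides a pencil in every degree above $\lceil g/2\rceil$, but on a special curve all the pencils of a given degree may have base points. Specialization can therefore create gaps as well as remove them. For the general curve the gaps are $1,\dots,\lceil g/2\rceil$, while for a hyperelliptic curve they are the odd integers up to $g$. The two sets have the same size. Our theorem shows that on any curve the new gaps are compensated by at least as many new low degrees.

Earlier work has mostly concerned particular classes of curves. The semigroup of a smooth plane curve was found by Greco and Raciti ([GR]) and Coppens ([Co]). Base point free pencils on double covers and on general $k$-gonal curves were studied by Coppens, Keem and Martens ([CKM1], [CKM2]). For an arbitrary curve, Riemann–Roch shows that there are at most $g$ gaps. Further information comes from the dimension theorems of H. Martens and Mumford ([ACGH], Chapter IV) and of Fulton, Harris and Lazarsfeld ([FHL]). We know of no published bound of the form $cg+O(1)$, with $c<1$, valid for all curves. We do not know whether the sharp bound had been conjectured.

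We obtain two strengthenings. The bound holds for the rational sections of any line bundle of degree zero, and in this form it is attained on every curve. Over $\mathbb C$, we also bound from below the dimensions of the families of functions in the degrees that we produce. The method counts the gaps but does not locate them.

The proof rests on one cohomology class, which does not change when base points are added and whose square vanishes where there are no base points. We stratify pairs of divisors by their common part, as in Segal's work on spaces of rational functions ([Se]). The comparison of the number of strata with the length of a nonzero cup product is the idea of Lusternik and Schnirelmann. Looijenga ([Lo]) used a related argument on spaces of branched covers to prove a vanishing theorem. Here a nonvanishing intersection number forces many strata to be nonempty.

## 0. Definitions and outline of the proofs

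Throughout, $C$ is a smooth connected projective curve of genus $g\ge1$ over an algebraically closed field $k$. We put
$$n=\lceil g/2\rceil .$$
We write $C_d$ for the $d$-th symmetric product of $C$, and $J=\operatorname{Pic}^0(C)$. Varieties are reduced, but may be reducible or empty. The symbol $H^*$ denotes étale cohomology with coefficients in $\mathbb Q_\ell$, for a prime $\ell\ne\operatorname{char}k$, with Tate twists omitted. When $k=\mathbb C$ one may use rational singular cohomology instead.

Fix $M\in J$. A nonzero rational section of $M$ has as many zeros as poles, counted with multiplicity. We call this number its degree. Define
$$F_d=\{(D,D')\in C_d\times C_d:\ \mathcal O(D-D')\cong M\},$$
and let $B_d\subset F_d$ be the open subset where $D$ and $D'$ are disjoint. The points of $B_d$ are the rational sections of $M$ of degree exactly $d$, up to scalars.

An integer $e\ge0$ is a *gap of $M$* if $B_e$ is empty. For $M=\mathcal O_C$ the constants show that $0$ is not a gap, and the gaps of $M$ are those of the Lüroth semigroup.

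**Theorem.** *Every line bundle of degree zero on $C$ has at most $\lceil g/2\rceil$ gaps. In particular, all but at most $\lceil g/2\rceil$ positive integers are degrees of morphisms $C\to\mathbb P^1$. The latter bound is attained for every $g$ and over every $k$.*

Inseparable functions play no special role. If $f$ is separable and $q>1$ is a power of the characteristic, then $f^q+f$ is separable and has the same degree as $f^q$.

Over the complex numbers we have the following refinement.

**Theorem.** *Let $k=\mathbb C$ and $j\ge0$. There are integers*
$$0\le e_0<e_1<\dots<e_j\le n+j$$
*such that $B_{e_i}$ is nonempty and $\dim B_{e_i}\ge 2i$ for each $i$.*

We outline the argument. Fix $p\in C$. Let $x$ and $x'$ be the classes on $C_d\times C_d$ of the divisors $\{p\in D\}$ and $\{p\in D'\}$, and put
$$t=x-x'.$$
In paragraph 1 we show, by computing an intersection number, that
$$t^{2j}\neq0\quad\text{on }F_{n+j}.\tag{0.1}$$
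In paragraph 2 we show that
$$t^2=0\quad\text{on every }B_e.\tag{0.2}$$
Cancelling the common part of $D$ and $D'$ does not change $t$. It divides $F_d$ into strata, one for each $e\le d$ which is not a gap. By (0.2), if there are $s$ strata then $t^{2s}=0$ on $F_d$. Comparison with (0.1) gives the bound. This is carried out in paragraph 3, together with the refinement. Paragraph 4 contains the extremal examples and some consequences.

## 1. Symmetric products and the difference map

In this paragraph we prove (0.1). We begin with a standard fact about cup products, which is used several times.

**Lemma 1.1.** *Let $Y$ be a variety, $Z\subset Y$ a closed subset, and $U=Y\setminus Z$. If $\alpha,\beta\in H^*(Y)$ satisfy $\alpha|_Z=0$ and $\beta|_U=0$, then $\alpha\beta=0$.*

*Proof.* We may take $\alpha,\beta$ homogeneous, of degrees $a,b$. Let $\Lambda$ be the constant coefficient sheaf and $\iota:U\to Y$ the inclusion. Regard the classes as morphisms in the derived category. Since $\alpha|_Z=0$, the morphism $\alpha:\Lambda\to\Lambda[a]$ factors through $\iota_!\Lambda[a]$. The composite of $\iota_!\Lambda\to\Lambda$ with $\beta:\Lambda\to\Lambda[b]$ corresponds by adjunction to $\beta|_U$, so it is zero. Hence $\beta[a]\circ\alpha=0$. ∎

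**Definition 1.2.** Let $\mathcal D\subset C\times C_d$ be the universal divisor. We set
$$x=c_1\big(\mathcal O(\mathcal D)|_{\{p\}\times C_d}\big)\in H^2(C_d).$$
On $C_d\times C_d$ the pullbacks of this class from the two factors are denoted by $x$ and $x'$, and $t=x-x'$. We use the same letters for all $d$ and for restrictions to subvarieties.

Under the addition map $C_a\times C_b\to C_{a+b}$, the universal divisor pulls back to the sum of the two universal divisors. Therefore
$$x\ \text{ pulls back to }\ x\otimes1+1\otimes x.\tag{1.1}$$
The class $x$ on $C_d$ is that of the divisor $p+C_{d-1}$. By (1.1) its restriction to this divisor is the class $x$ of $C_{d-1}$. By induction, $x^a$ is the class of $ap+C_{d-a}$ for $0\le a\le d$. It is zero for $a>d$.

Let
$$\delta:C_d\times C_d\to J,\qquad \delta(D,D')=\mathcal O(D-D'),$$
so that $F_d=\delta^{-1}(M)$. Let $\omega\in H^{2g}(J)$ be the class of a point. We write $[z^d]Q$ for the coefficient of $z^d$ in a polynomial $Q$.

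**Proposition 1.3.** *Suppose $2d\ge g$, and let $P$ be a homogeneous polynomial of degree $2d-g$ in two variables. Then*
$$\int_{C_d\times C_d}P(x,x')\,\delta^*\omega=[z^d]\ P(z,1)(1+z)^g .$$

*Proof.* By linearity it suffices to show that
$$\int_{C_d\times C_d}x^a x'^{\,b}\,\delta^*\omega=\binom g{d-a}\qquad(a,b\ge0,\ a+b=2d-g).$$
Put $r=d-a$ and $s=d-b$, so that $r+s=g$. If $r<0$ or $s<0$, both sides vanish.

Otherwise, let $u_m:C_m\to J$ be the map $D\mapsto\mathcal O(D-mp)$. The integral is the degree of
$$C_r\times C_s\to J,\qquad (D,D')\mapsto u_r(D)-u_s(D').$$
With $w_m=(u_m)_*1$ and with $\sigma:J\times J\to J$ the sum, this degree is
$$\int_{J\times J}\big(w_r\otimes(-1)_*w_s\big)\,\sigma^*\omega .$$
The cohomology of $J$ is the exterior algebra on $H^1(J)$, so inversion acts trivially in even degrees. We may therefore replace $(-1)_*w_s$ by $w_s$.

The integral then becomes the degree of $(D,D')\mapsto u_g(D+D')$. The addition map $C_r\times C_s\to C_g$ has degree $\binom gr$, and $u_g$ is birational by Jacobi's inversion theorem. ∎

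**Proposition 1.4.** *Let $j\ge0$ and $d=n+j$. For every $M\in J$, the class $t^{2j}$ is nonzero in $H^{4j}(F_d)$.*

*Proof.* Put $\varepsilon=1$ if $g=2n$, and $\varepsilon=x+x'$ if $g=2n-1$. In both cases Proposition 1.3 gives
$$\int_{C_d\times C_d}t^{2j}\,\varepsilon\,\delta^*\omega=[z^{n+j}]\ (1-z)^{2j}(1+z)^{2n}.$$
For $z=e^{i\varphi}$ we have $(1-z)^2/z=-4\sin^2(\varphi/2)$ and $(1+z)^2/z=4\cos^2(\varphi/2)$. Hence this coefficient equals
$$\frac{(-1)^j}{2\pi}\int_0^{2\pi}\Big(2\sin\frac\varphi2\Big)^{2j}\Big(2\cos\frac\varphi2\Big)^{2n}d\varphi\ \ne\ 0.\tag{1.2}$$
Since $\omega$ is the class of the point $M$, the class $\varepsilon\,\delta^*\omega$ vanishes on the complement of $F_d$. If $t^{2j}$ vanished on $F_d$, Lemma 1.1 would make the product zero, contrary to (1.2). ∎

No assumption on the dimension or the singularities of $F_d$ was needed.

**Remark 1.5.** The absolute value of (1.2) is
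$$\frac{(2n)!\,(2j)!}{n!\,j!\,(n+j)!},$$
the super Catalan number studied by Gessel ([Ge]). For $j=1$ it is twice Castelnuovo's number of pencils of degree $n+1$ on a general curve of genus $2n$. This agrees with the geometry for $M=\mathcal O_C$. Each such pencil gives a component $\mathbb P^1\times\mathbb P^1$ of $F_{n+1}$, on which $\int t^2=-2$, while $t$ vanishes on the diagonal $D=D'$.

## 2. A class of square zero on the space of rational sections

In this paragraph we prove (0.2) and transfer it to the strata of $F_d$. The first step uses the hypothesis that $M$ has degree zero.

**Proposition 2.1.** *For every $e\ge0$ we have $t^2=0$ in $H^4(B_e)$.*

*Proof.* The variety $B_0$ has at most one point, so assume $e\ge1$. On $C\times B_e$ there are two universal divisors $\mathcal D$ and $\mathcal D'$. Let $u,u'\in H^2(C\times B_e)$ be their classes. The divisors are disjoint, so
$$uu'=0.$$

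The line bundle $\mathcal O(\mathcal D-\mathcal D')\otimes \mathrm{pr}_C^*M^{-1}$ is trivial on each fibre $C\times\{b\}$. As $B_e$ is reduced, the seesaw theorem shows that it is pulled back from $B_e$. Moreover $c_1(M)=0$ in $H^2(C)$. Thus $u-u'$ is pulled back from $B_e$, and restriction to $\{p\}\times B_e$ identifies it with $t$. The class $N=(u+u')/2$ consequently satisfies
$$N^2=\tfrac14t^2.\tag{2.1}$$

Let $\eta\in H^2(C)$ be the class of a point. Both divisors have degree $e$ on the fibres, so the Künneth decomposition of $N$ has the form
$$N=e\eta+\gamma+\xi,\qquad \gamma\in H^1(C)\otimes H^1(B_e),\quad \xi\in H^2(B_e).$$
These three classes have even total degree and so commute. Also $\eta^2=\eta\gamma=0$. The components of (2.1) in $H^0(C)\otimes H^4(B_e)$, $H^1(C)\otimes H^3(B_e)$ and $H^2(C)\otimes H^2(B_e)$ are, respectively,
$$\xi^2=\tfrac14t^2,\qquad 2\gamma\xi=0,\qquad 2e\,\eta\xi+\gamma^2=0 .$$
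Multiply the third equation by $\xi$ and use the second. This gives
$$2e\,\eta\,\xi^2=-\gamma(\gamma\xi)=0.$$
Multiplication by $\eta$ is injective on $H^*(B_e)$, and $e\neq0$ in the coefficient field. Hence $\xi^2=0$, and the first equation gives $t^2=0$. ∎

**Definition 2.2.** For $0\le e\le d$ let
$$\mu_e:F_e\times C_{d-e}\to F_d,\qquad \mu_e(D,D',A)=(D+A,\,D'+A).$$
This morphism is proper with finite fibres, hence finite. Its image is a closed subset $Y_e\subset F_d$. We put $Y_{-1}=\emptyset$.

A pair lies in $Y_e$ exactly when the greatest common divisor of its two members has degree at least $d-e$. We thus have a filtration
$$\emptyset=Y_{-1}\subset Y_0\subset\dots\subset Y_d=F_d .$$

**Proposition 2.3.** *Let $0\le e\le d$.*

*(i) The class $\mu_e^*t$ is the pullback of $t$ from the factor $F_e$.*

*(ii) The stratum $Y_e\setminus Y_{e-1}$ is empty if and only if $e$ is a gap of $M$.*

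*(iii) The class $t^2$ vanishes on $Y_e\setminus Y_{e-1}$.*

*Proof.* By (1.1), the factor $C_{d-e}$ contributes the same class to $\mu_e^*x$ and to $\mu_e^*x'$. This proves (i).

The inverse image of the stratum under $\mu_e$ is $B_e\times C_{d-e}$. The induced morphism
$$B_e\times C_{d-e}\longrightarrow Y_e\setminus Y_{e-1}$$
is finite. It is bijective on $k$-points, because $A$ is recovered as the greatest common divisor of $D+A$ and $D'+A$. This proves (ii).

A finite morphism of varieties which is bijective on $k$-points is a universal homeomorphism, and so induces an isomorphism in cohomology. Assertion (iii) now follows from (i) and Proposition 2.1. ∎

## 3. The gap theorem

We now compare the results of the two preceding paragraphs.

**Theorem 3.1.** *Every $M\in J$ has at most $n=\lceil g/2\rceil$ gaps.*

*Proof.* Fix $j\ge0$ and put $d=n+j$. For $-1\le e\le d$ let $s(e)$ be the number of integers in $[0,e]$ which are not gaps of $M$. We claim that
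$$t^{2s(e)}=0\quad\text{on }Y_e .\tag{3.1}$$
This holds for $e=-1$, since $Y_{-1}$ is empty. Suppose it holds for $e-1$.

If $e$ is a gap, then $Y_e=Y_{e-1}$ and $s(e)=s(e-1)$, so there is nothing to prove. Otherwise $s(e)=s(e-1)+1$. The class $t^{2s(e-1)}$ vanishes on $Y_{e-1}$, and $t^2$ vanishes on $Y_e\setminus Y_{e-1}$ by Proposition 2.3. Lemma 1.1, applied to $Y_e$, gives (3.1).

In particular $t^{2s(d)}=0$ on $F_d$. By Proposition 1.4 we have $t^{2j}\ne0$ there, so $s(d)\ge j+1$. The number of gaps in $[0,d]$ is therefore
$$d+1-s(d)\le d-j=n .$$
Since $j$ is arbitrary, there are at most $n$ gaps in all. ∎

For the rest of this paragraph $k=\mathbb C$. We use the following result of Deligne ([De], Proposition 8.2.7).

**Theorem** (Deligne). *Let $Z$ be a smooth projective complex variety, $W\subset Z$ a closed subset, and $\widetilde W\to W$ a surjective morphism from a smooth projective variety, possibly disconnected. A class in $H^*(Z,\mathbb Q)$ vanishes on $W$ if and only if its pullback to $\widetilde W$ vanishes.*

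Thus a class which is nonzero on $W$ is nonzero on a resolution of some irreducible component of $W$.

**Lemma 3.2.** *Let $Z$ be a smooth connected projective variety and $\phi:Z\to F_d$ a morphism with $\phi^*t^{2m}\ne0$. Let $e$ be the least integer such that $\phi(Z)\subset Y_e$. Then there are integers $0\le e_0<\dots<e_m=e$ with $B_{e_i}\ne\emptyset$ and $\dim B_{e_i}\ge2i$.*

*Proof.* Form the fibre product of $Z$ and $F_e\times C_{d-e}$ over $Y_e$. Choose an irreducible component which surjects onto $Z$, and let $Z'$ be a projective resolution of it. Let $\psi:Z'\to F_e$ be the induced morphism.

Pullback along a surjection of smooth connected projective varieties is injective in rational cohomology. Proposition 2.3(i) therefore gives $\psi^*t^{2m}\ne0$, and it follows that $\dim\psi(Z')\ge2m$. By the minimality of $e$, the irreducible variety $\psi(Z')$ meets the open set $B_e$. So $B_e$ is nonempty and $\dim B_e\ge2m$. This proves the case $m=0$.

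Let $m\ge1$ and put $W=Z'\setminus\psi^{-1}(B_e)$. By Proposition 2.1, $\psi^*t^2$ vanishes on the complement of $W$. Lemma 1.1 then shows that $\psi^*t^{2m-2}$ is nonzero on $W$. By Deligne's theorem it is nonzero on a resolution $Z''$ of an irreducible component of $W$.

The morphism $Z''\to F_e$ takes values in $F_e\setminus B_e$, which is the term of index $e-1$ in the filtration of $F_e$. Induction on $m$, applied to this morphism, gives integers $e_0<\dots<e_{m-1}\le e-1$ with the required properties. We take $e_m=e$. ∎

**Theorem 3.3.** *Let $k=\mathbb C$, $M\in J$ and $j\ge0$. There are integers $0\le e_0<\dots<e_j\le n+j$ with $B_{e_i}\neq\emptyset$ and $\dim B_{e_i}\ge2i$.*

*Proof.* Put $d=n+j$. Apply Proposition 1.4 and Deligne's theorem to $F_d\subset C_d\times C_d$. They show that $t^{2j}$ is nonzero on a resolution $Z$ of an irreducible component of $F_d$. Now apply Lemma 3.2 with $m=j$. ∎

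For $M=\mathcal O_C$ and $e\ge1$, a point of $B_e$ is a base point free pencil together with an ordered pair of distinct members. The choice of the pair accounts for two dimensions. We obtain the following form of the existence theorem for pencils.

**Corollary 3.4.** *Let $C$ be a complex curve of genus $g$ and let $d>n$. There are integers $1\le e_1<\dots<e_{d-n}\le d$ such that, for each $i$, the curve $C$ carries a nonempty family of base point free pencils of degree $e_i$ and of dimension at least $2i-2$.*

The pencils here need not be complete. On a general curve of even genus, the Brill–Noether theorem ([GH]; [ACGH], Chapter V) gives $e_i=n+i$ and shows that all these dimension bounds are equalities.

## 4. Extremal curves and consequences

In this paragraph $k$ is again arbitrary. We first show that Theorem 3.1 cannot be improved.

**Proposition 4.1.** *On every curve $C$, the gaps of a general $M\in J$ are exactly $0,1,\dots,n-1$.*

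*Proof.* If $e\le n-1$, then $2e<g$, so the image of $C_e\times C_e$ is a proper closed subset of $J$. These $n$ integers are therefore gaps of a general $M$. Theorem 3.1 excludes any others. ∎

For the trivial bundle we use Castelnuovo's inequality ([St], Theorem 3.11.3) in the following form. If $C\to X$ is a double cover of a curve of genus $h$, and $f\in k(C)\setminus k(X)$, then
$$g\le 2h+\deg f-1 .$$
Hence every function of degree at most $g-2h$ is pulled back from $X$.

**Proposition 4.2.** *The Lüroth semigroup of $C$ has exactly $n$ gaps in each of the following cases.*

*(i) $C$ has gonality $n+1$. The gaps are $1,\dots,n$.*

*(ii) $C$ is a double cover of $\mathbb P^1$. The gaps are the odd positive integers not exceeding $g$.*

*(iii) $C$ is a double cover of an elliptic curve and $g\ge4$. The gaps are $2$ and the odd positive integers not exceeding $g-2$.*

*Proof.* In (i) the listed integers are gaps by the definition of the gonality. In (ii) and (iii) they are gaps by Castelnuovo's inequality, since a pulled back function has even degree and an elliptic curve has no function of degree one. Each list has $n$ members, so it is complete by Theorem 3.1. ∎

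Double covers of $\mathbb P^1$ exist in every genus and characteristic. Case (ii) thus proves the last assertion of the first theorem of paragraph 0. There are further extremal curves. A smooth complex plane sextic has genus $10$ and has the gaps $1,2,3,4,7$ ([GR]).

On a curve of nearly maximal gonality, the theorem leaves room for very few other gaps.

**Corollary 4.3.** *If $C$ has gonality $\lceil g/2\rceil+1-c$, then at most $c$ integers larger than the gonality fail to be degrees of rational functions on $C$.*

*Proof.* The integers $1,\dots,n-c$ are already gaps. Apply Theorem 3.1. ∎

We end with a consequence for algebraic points.

**Corollary 4.4.** *Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge1$ over a number field $K$. There is a finite extension $K'/K$ such that, for all but at most $\lceil g/2\rceil$ positive integers $e$, the curve $C_{K'}$ has infinitely many closed points of degree exactly $e$.*

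*Proof.* Choose a point $p\in C(\overline K)$ with $h^0(gp)=1$. For every positive $e\le g$ which is not a gap of $C_{\overline K}$, choose a function of degree $e$. Let $K'$ be a finite extension over which $p$ and these finitely many functions are defined.

For $e\ge g$ we have $h^0(ep)=e-g+1$. So for each $e>g$ there is a function over $K'$ with polar divisor $ep$. By Theorem 3.1, all but at most $n$ positive integers $e$ are therefore degrees of morphisms $C_{K'}\to\mathbb P^1_{K'}$.

By Hilbert's irreducibility theorem, infinitely many fibres of such a morphism over $\mathbb P^1(K')$ are closed points of degree $e$. ∎
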